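# Rayleigh–Jeans distribution from dynamical thermalization in classical lattices at finite nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-averaged occupations of individual linear modes in a nonlinear Schrödinger lattice with random eigenvectors and an arbitrary density of states. The motion is Hamiltonian, the initial state is typical for the Gibbs measure, and the nonlinearity stays fixed as the lattice grows. We prove that at every nonlinearity almost all modes are damped and follow a Rayleigh–Jeans law, apart from a possible coherent component oscillating at the chemical potential. For the cubic lattice with coupling β this component has relative size at most O(β²). For a saturable lattice below an explicit threshold it vanishes, and the Rayleigh–Jeans law is exact for infinite time averages. The quantum Gibbs distribution is excluded at every coupling.

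## 1. Introduction

Classical statistical mechanics assigns to an oscillator mode the Rayleigh–Jeans occupation $T/(\epsilon-\mu)$. Whether a single trajectory produces this value has been debated since the work of Fermi, Pasta and Ulam [1]. Khinchin's argument [2] replaces time averages by ensemble averages for sums over many modes, and similar statements hold even in harmonic lattices [3]. They say nothing about one normal mode, whose occupation is conserved in the absence of nonlinearity.

Simulations of disordered lattices [4] led Ermann and Shepelyansky [5] to conjecture that a moderate nonlinearity generically produces the quantum Gibbs distribution $\rho_m\propto e^{-\epsilon_m/T}$. Frahm and Shepelyansky [6] then replaced the linear part by a random matrix and found numerically the Rayleigh–Jeans law instead. In a clean ring, even the equilibrium averages depart from this law at strong nonlinearity [7].

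Rigorous work on the dynamics concerns mainly the limit of vanishing nonlinearity [8,9]. For the random matrix model, Dubach, Germain and Harrop-Griffiths [10] justified the kinetic equation for ensemble averages at times below $T_{\rm kin}^{2/3}$. At fixed coupling, a mean-field limit is known for Langevin dynamics with invariant random matrices [11], where relaxation is supplied by an external bath.

Here we prove thermalization of individual modes at fixed nonlinearity, without noise or an ergodic hypothesis. The idea is that an undamped family of modes would be Gaussian both as an incoming and as an outgoing wave. It would then put a Gaussian component into the amplitude of each site, which the nonlinearity forbids. This is in the spirit of no-go theorems for sharp thermal quasiparticles and for purely elastic scattering [12]. The tools that we borrow are Haar conditioning from message passing [13], the Mori–Zwanzig reduction [14], spectral averaging [15] and quiet planting [16].

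Section 2 defines the models and Section 3 states the results. Sections 4 and 5 treat the equilibrium state and the infinite lattice. The two theorems are proved in Sections 6 and 7, and Section 8 discusses their scope.

## 2. Description of the lattice models

We consider $N$ sites with

$$
i\dot\psi_n=(H\psi)_n+V'(|\psi_n|^2)\psi_n,\qquad H=U\,{\rm diag}(\epsilon_m)\,U^* . \tag{1}
$$

The nonlinearity is one of

$$
V'(I)=\beta I\quad\text{(Kerr)},\qquad V'(I)=\frac{\beta I}{1+I}\quad\text{(saturable)},
$$

with $\beta>0$. The unitary matrix $U$ is Haar distributed. The levels $\epsilon_m$ lie in a fixed interval $[\epsilon_-,\epsilon_+]$, and their empirical law tends to an absolutely continuous law $\nu$. Equidistant levels give an idealization of the Stark and Sinai billiard models of [5]. Semicircular levels give the model of [10], the unitary version of [6].

The mode amplitudes are $C=U^*\psi$. We fix $T>0$ and $\mu<\epsilon_-$ and draw the initial state from the invariant measure

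$$
P_U(d\psi)=Z_U^{-1}\exp\Big[-\frac1T\Big(\sum_m(\epsilon_m-\mu)|C_m|^2+\sum_nV(|\psi_n|^2)\Big)\Big]d\psi . \tag{2}
$$

The joint law of $U$ and $\psi$ is denoted by $\mathbb P$, with expectation $\mathbb E$. Along a trajectory we define

$$
\rho_m^\tau=\frac1\tau\int_0^\tau|C_m|^2dt,\qquad 
\zeta_m^\tau=\frac1\tau\int_0^\tau e^{i\mu t}C_m\,dt,\qquad 
\rho_m=\lim_{\tau\to\infty}\rho_m^\tau .
$$

The limit exists almost surely by Birkhoff's theorem.

## 3. Rayleigh–Jeans law

Let $p_r$ be the law on $\mathbb C$ with density proportional to $e^{(\lambda I-V(I))/T}$, where $I=|\psi|^2$ and $\lambda$ is chosen so that $\langle I\rangle_r=r$. Put $h(r)=\langle IV'(I)\rangle_r/r$. We define $r$ and $\mu_*$ by

$$
\rho_*(\epsilon)=\frac{T}{\epsilon-\mu_*},\qquad r=\int\rho_*\,d\nu,\qquad \mu_*=\mu-h(r). \tag{3}
$$

The function $h$ is increasing, being the mean of the increasing function $V'$ in an exponential family. So (3) has at most one solution, and Section 4 shows that it has one. Finally, let

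$$
\eta(\psi)=\big(V'(|\psi|^2)-h(r)\big)\psi .
$$

**Theorem 1.** *For either nonlinearity and every $\beta>0$ there is a number $\delta$ with $0\le\delta\le\langle|\eta|^2\rangle_r/T$ such that*

$$
\lim_{\tau\to\infty}\lim_{N\to\infty}\frac1N\sum_m\mathbb E\Big|\rho_m^\tau-|\zeta_m^\tau|^2-\frac{T}{\epsilon_m-\mu_*+\delta}\Big|^2=0, \tag{4}
$$

$$
\limsup_{N\to\infty}\frac1N\sum_m\mathbb E\Big|\frac{\rho_m}{\rho_*(\epsilon_m)}-1\Big|^2\le\int\Big(\frac{\delta}{\epsilon-\mu_*+\delta}\Big)^2\nu(d\epsilon). \tag{5}
$$

*In the Kerr case $\delta\le2\beta^2r^3/T$.*

**Theorem 2.** *Let the nonlinearity be saturable, and suppose that*

$$
G_*=\sup_{z\notin\mathbb R}\Big|\int\frac{\nu(d\epsilon)}{z-\epsilon}\Big|<\infty,\qquad 0<\beta\le\tfrac1{10}\min\big(G_*^{-1},\,\epsilon_--\mu\big).
$$

*Then $\delta=0$. Hence, with probability tending to one, all but $o(N)$ modes satisfy $\rho_m=T/(\epsilon_m-\mu_*)+o(1)$.*

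For the semicircle law on $[-1,1]$ one has $G_*=2$.

At $\beta=0$ the left side of (5) equals 1, since each mode keeps its random initial occupation. For small fixed $\beta>0$ it is $O(\beta^4)$ in the Kerr lattice and zero in the lattice of Theorem 2. In (5) the infinite time average is taken at finite $N$, which is the order of limits relevant to [5,6].

The equilibrium analysis alone also decides the conjecture of [5] for these ensembles.

**Proposition.** *For every $\beta>0$, the quantity $\inf_{a,b}N^{-1}\sum_m|\rho_m-ae^{-b\epsilon_m}|$ exceeds a positive constant with probability tending to one.*

## 4. Results for the equilibrium state

Below, $c$ denotes constants independent of $N$. Empirical laws converge in probability, in the Wasserstein-2 distance. Scalar products are linear in the second argument.

Define a second law by $d\mathbb Q/d\mathbb P=Z_U/\mathbb EZ_U$.

**Lemma 1.**

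*(a) All moments of $\psi_n$ and $C_m$ are bounded uniformly in $N$.*

*(b) Convergence in probability under $\mathbb P$ and under $\mathbb Q$ are equivalent.*

*(c) The empirical law of the $\psi_n$ tends to $p_r$. That of $(\epsilon_m,C_m)$ tends to the law in which $\epsilon\sim\nu$ and $C$ is circular Gaussian with variance $\rho_*(\epsilon)$.*

*Proof.* The function $V(|\psi|^2)$ is convex, so $P_U$ is centred and uniformly log-concave. The Brascamp–Lieb inequalities [17] give (a) and

$$
\langle\psi\psi^*\rangle_{P_U}\le T(H-\mu)^{-1},\qquad {\rm Var}_{P_U}\|\psi\|^2\le cN .
$$

Along $e^{tX}U$, the derivative of $\ln Z_U$ is $-T^{-1}{\rm tr}([X,H]\langle\psi\psi^*\rangle)$. Thus $\ln Z_U$ is $c\sqrt N$-Lipschitz in the Hilbert–Schmidt norm. Haar measure satisfies a logarithmic Sobolev inequality with constant $6/N$ [18], so

$$
\mathbb E\exp[t(\ln Z_U-\mathbb E\ln Z_U)]\le e^{ct^2}.
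$$

Both $d\mathbb Q/d\mathbb P$ and $d\mathbb P/d\mathbb Q$ therefore have bounded second moments. This proves (b).

We have $\partial_\mu\ln Z_U=\langle\|\psi\|^2\rangle/T$ and $0\le\partial_\mu^2\ln Z_U\le cN$. A difference quotient with step $N^{-1/2}$ shows that $s=\|\psi\|^2/N$ concentrates under $\mathbb P$. Along a subsequence, $s\to r\le\int T(\epsilon-\mu)^{-1}d\nu$. Integration by parts gives

$$
\frac1N\mathbb E\Big[\sum_m(\epsilon_m-\mu)|C_m|^2+\sum_nI_nV'(I_n)\Big]=T,\qquad I_n=|\psi_n|^2. \tag{6}
$$

Together with (a), this shows that $r>0$.

Under $\mathbb Q$, given $s$, the vectors $\psi$ and $C$ are independent. Their densities on the sphere are proportional to $e^{-\sum V/T}$ and $e^{-\sum\epsilon_m|C_m|^2/T}$. Given both vectors, $U$ is Haar subject to $UC=\psi$.

In each vector the squared moduli are independent log-concave variables conditioned on their sum. Tilt them so that this sum is their mean. For the modes, the limiting tilt is the number $\mu_*\le\mu$ with $\int\rho_*d\nu=r$, so the variances stay bounded. The density of the sum at its mean is at least $1/(c\sqrt N)$, whereas weak deviations of the empirical law are exponentially unlikely. The conditioning therefore leaves the limit unchanged, and it fixes the second moment. This gives (c) along the subsequence.

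In the limit, (6) reads $\mu-\mu_*=h(r)$. So (3) holds, and its uniqueness removes the subsequence. ∎

*Proof of the Proposition.* The variable $\rho_m$ is a conditional expectation of $|C_m|^2$. By Lemma 1, $N^{-1}\sum_m\rho_m\delta_{\epsilon_m}$ therefore tends weakly to $\rho_*\nu$ in probability.

A weak limit of the measures $N^{-1}\sum_m ae^{-b\epsilon_m}\delta_{\epsilon_m}$ either has the form $ae^{-b\epsilon}\nu$ or, if $|b|\to\infty$, gives no mass to the interior of the convex hull of ${\rm supp}\,\nu$. Neither equals $\rho_*\nu$, since an exponential and a nonconstant affine function agree at no more than two points. ∎

## 5. Results for the infinite lattice

### Limit space

Starting from $\psi$, we build a list of vectors in $\mathbb C^N$ by two kinds of moves.

- A *mode move* applies $H$ to a listed vector.
- A *site move* applies a function $\phi\in C_c^\infty$ entrywise to $(\psi,g_1,\dots,g_k)$, where the $g_j$ are the results of earlier mode moves.

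After each move we subtract the projection on the list and normalize. The coefficients used are the limits of the scalar products $N^{-1}\langle\cdot,\cdot\rangle$. A vector of zero limiting norm is discarded. Otherwise it is listed, as the next $g_j$ after a mode move and as the next $b_j$ after a site move.

The first move is $H\psi$. Eventually $H$ is applied to every listed vector, and for every $k$ the function $\phi$ runs through a countable $C^1$-dense family.

**Lemma 2.** *At every stage the following hold.*

*(a) The empirical law over sites of $(\psi,g_1,\dots,g_k)$ tends to the product of $p_r$ and standard circular Gaussians. Each $b_j$ is a smooth function of these variables with bounded gradient.*

*(b) The empirical law over modes of $(\epsilon,C,U^*b_1,\dots,U^*b_l)$ tends to the product of the law in Lemma 1(c) and standard circular Gaussians. Each $g_j$ is a sum of terms $f(H)\psi$ with $\int f\rho_*d\nu=0$ and $f(H)b_i$ with $\int f\,d\nu=0$, where the $f$ are polynomials.*

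*Proof.* Work under $\mathbb Q$ and use induction. Given the listed vectors and their images under $U^*$, the matrix $U$ is Haar subject to these linear constraints.

In a site move the new vector $b$ is determined by the conditioning. By (a) the required scalar products converge, and $b$ is asymptotically orthogonal to the list. Hence $U^*b$ is, up to $o(\sqrt N)$, uniform on the sphere of radius $\sqrt N$ in the orthogonal complement of the listed images. It is thus within $o(\sqrt N)$ of a standard Gaussian vector independent of the conditioning. The law of large numbers extends (b).

In a mode move it is $U^*g$ that is determined, and (b) gives the scalar products. Removing the components along $\psi$ and the $b_i$ produces the stated conditions on $f$. The same argument with $U$ in place of $U^*$ extends (a). ∎

Let $\Omega$ carry independent variables $\psi\sim p_r$ and $g_1,g_2,\dots$, and put $\mathcal V=L^2(\Omega)$. The list becomes an orthogonal basis of $\mathcal V$. Let $\mathcal D$ be its finite span. Let $\mathcal G$ and $\mathcal B$ be the closed spans of the $g_j$ and of the $b_j$, with orthogonal projections $\Pi$ and $Q$.

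From now on $\nu$ is the law of $x=\epsilon-\mu_*\in[x_-,x_+]$, where $x_->\epsilon_--\mu$, and $A=H-\mu_*$. Computing scalar products over sites and over modes gives

$$
\mathcal V=\mathbb C\psi\oplus\mathcal B\oplus\mathcal G\;\cong\;L^2(\nu;\,\mathbb Ce\oplus\mathcal B). \tag{7}
$$

On the right, $A$ is multiplication by $x$, and $\psi(x)=\sqrt{T/x}\,e$ with $e$ a unit vector. Elements of $\mathcal B$ are constant functions, and $Q$ averages the $\mathcal B$-component over $x$.

The variable $\eta=\eta(\psi)$ is a function of $\psi$ orthogonal to $\psi$, so $\eta\in\mathcal B$. Also

$$
A\psi=(T/r)\psi+\xi,\qquad \xi\in\mathbb Cg_1 .
$$

Put $\|y\|_N^2=N^{-1}\mathbb E\|y\|^2$. We say that random vectors *converge to* $y\in\mathcal V$ if they are approximated in $\limsup_N\|\cdot\|_N$ by elements of $\mathcal D$ tending to $y$. This property is preserved by further approximation, by $A$, and by Lipschitz entrywise maps.

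For such vectors the site empirical laws tend to the joint laws on $\Omega$. The mode empirical laws tend, given $x$, to circular Gaussians with covariances $\langle y(x),y'(x)\rangle$.

### Time evolution

In the frame rotating with frequency $\mu$, equation (1) becomes

$$
i\dot\psi=A\psi+\eta(\psi).
$$

In the Kerr case let $\eta_R$ be $\eta$ smoothly cut off at $|\psi|\sim R$. Its Lipschitz constant is at most $cR^2$. By Lemma 1 and the quartic tail of $p_r$,

$$
\lim_N\|\eta-\eta_R\|_N\le ce^{-R^4/c}.
$$

In the saturable case take $\eta_R=\eta$.

The solution $\psi^R(t)$ of the truncated equation converges, by Euler's scheme. Gronwall's inequality and the invariance of (2) give

$$
\|\psi(t)-\psi^R(t)\|_N\le|t|\,e^{cR^2|t|}\,\|\eta-\eta_R\|_N . \tag{8}
$$

Letting $R\to\infty$, we see that $\psi(t)$ converges too.

Substituting $\psi(t)$ for $\psi$ in the elements of $\mathcal D$ now defines a strongly continuous unitary group $\Theta_t=e^{-iLt}$ on $\mathcal V$. By invariance of (2), it preserves joint laws. It commutes with $A$ and with entrywise maps. We have

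$$
L\psi=A\psi+\eta,\qquad\langle\psi,L\psi\rangle=T,
$$

and the chain rule gives $\mathcal D\subset{\rm Dom}\,L$.

**Lemma 3.** *There is a self-adjoint operator $B$ on $\mathcal B$ such that $L$ acts in (7) as*

$$
L_x=\begin{pmatrix}x&\sqrt{x/T}\,\langle\eta,\cdot\rangle\\ \sqrt{x/T}\,\eta&B\end{pmatrix}. \tag{9}
$$

*There is a self-adjoint operator $W$ on $\mathcal G$ such that*

$$
Lg=Wg+q(g)L\psi,\qquad q(g)=\langle\xi,g\rangle/T . \tag{10}
$$

*Proof. Step 1: $\mathcal D$ is a core for $L$.* The graph closure $\overline{\mathcal D}$ contains every limit in $\mathcal V$ of its elements along which $\|L\cdot\|$ stays bounded. By the chain rule and the choice of site moves, it is stable under $A$ and under $C^1$ maps with bounded gradient. The Euler approximations to $\psi^R(t)$ satisfy $\|Ly\|\le e^{cR^2|t|}\|L\psi\|$, so $\psi^R(t)\in\overline{\mathcal D}$.

The vector $\Theta_s\psi^R(t)$ is the truncated evolution of $\psi(s)$, while $\psi^R(t+s)$ is that of $\psi^R(s)$. Comparing them as $s\to0$ gives

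$$
\|L\psi^R(t)\|\le\|\dot\psi^R(t)\|+e^{cR^2|t|}\|\eta-\eta_R\| .
$$

By (8) this is bounded as $R\to\infty$. Hence $\psi(t)\in\overline{\mathcal D}$, and so $\Theta_t\mathcal D\subset\overline{\mathcal D}$. A dense invariant subspace of the domain is a core.

*Step 2: induction along the list.* We show that

$$
Lg-q(g)L\psi\in\mathcal G,\qquad Bb:=Lb-T^{-1}\langle\eta,b\rangle A\psi\in\mathcal B . \tag{11}
$$

For $g=f(A)\psi$ with $\int f\,x^{-1}d\nu=0$, one has $q(g)=\int f\,d\nu$. Then $Lg-q(g)L\psi=(f(A)-q(g))(A\psi+\eta)$, which lies in $\mathcal G$.

For $g=f(A)b$ with $\int f\,d\nu=0$ and an earlier $b$, one has $q(g)=0$. Both terms of $Lg=f(A)Bb+T^{-1}\langle\eta,b\rangle f(A)A\psi$ lie in $\mathcal G$.

Now let $b=\phi(\psi,g_1,\dots,g_k)$ be listed. Symmetry of $L$ and the induction hypothesis give

$$
\langle\psi,Lb\rangle=\langle\eta,b\rangle,\qquad\langle g_j,Lb\rangle=T^{-1}\langle g_j,\xi\rangle\langle\eta,b\rangle\quad(j\le k).
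$$

Let $g\in\mathcal G$ be orthogonal to $g_1,\dots,g_k$. It is independent of $(\psi,g_1,\dots,g_k)$, and $L\psi$ is a function of these variables. The chain rule and circularity therefore give

$$
\langle g,Lb\rangle=\sum_jE[\partial_{g_j}\phi]\,\big\langle g,\,Lg_j-q(g_j)L\psi\big\rangle .
$$

This vanishes, because $E[\partial_{g_j}\phi]=\langle g_j,b\rangle=0$ by Gaussian integration by parts. So $Bb$ is orthogonal to $\psi$ and to $\mathcal G$, which proves (11).

*Step 3: self-adjointness.* On the core $\mathcal D$, equation (11) shows that $L$ has the form (9). It differs from the constant operator $0\oplus B$ by a bounded operator, so $B$ is essentially self-adjoint. Equation (11) also shows that $[L,\Pi]$ has finite rank. Hence $W=\Pi L\Pi-\xi\,q(\cdot)$ is self-adjoint. ∎

## 6. Results for arbitrary nonlinearity

### Spectrum of a mode

Let $\sigma$ be the spectral measure of $\eta$ for $B$, and let $S_x$ be that of $e$ for $L_x$. From (9),

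$$
\int\frac{S_x(d\omega)}{z-\omega}=\frac1{z-x\Lambda(z)},\qquad\Lambda(z)=1+\frac1T\int\frac{\sigma(d\omega)}{z-\omega}. \tag{12}
$$

Solving the eigenvalue equation shows that $S_x$ has an atom at $\omega$ exactly when

$$
\kappa(\omega)=\int\frac{\sigma(d\omega')}{(\omega-\omega')^2}<\infty\quad\text{and}\quad\omega=x\Lambda(\omega).
$$

The mass of the atom is $1/(1+x\kappa(\omega)/T)$.

At $\omega=0$ the condition does not involve $x$. Put $\delta=T/\kappa(0)$ if it holds, and $\delta=0$ otherwise. Then

$$
S_x(\{0\})=\frac{\delta}{x+\delta}. \tag{13}
$$

If $\delta>0$, then $\Lambda(0)=0$, and the Cauchy–Schwarz inequality gives $T^2\le\|\eta\|^2\kappa(0)$. Hence $\delta\le\|\eta\|^2/T$.

In the Kerr case $\|\eta\|^2=\beta^2(m_3-m_2^2/r)$, where $m_k=\langle I^k\rangle_r$. The law of $I$ is log-concave, so $m_k/k!$ is a log-concave sequence [19]. Thus $m_3\le3m_2^2/(2r)$ and $m_2\le2r^2$, which gives $\|\eta\|^2\le2\beta^2r^3$.

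Let $\mathcal B_\eta$ be the cyclic subspace of $\eta$ for $B$, and put $\mathcal P=L^2(\nu;\mathbb Ce\oplus\mathcal B_\eta)$. This space contains $\psi$ and $\eta$ and reduces $L$ and $\Pi$. In each of its fibres $e$ is cyclic. For ${\rm Im}\,z>0$,

$$
\int_{x_-}^{x_+}\frac{z\,dx}{x(z-x\Lambda)}=\Big[\ln x-\ln(z-x\Lambda)\Big]_{x_-}^{x_+}.
$$

The imaginary part is bounded by $\pi$, since ${\rm Im}(z-x\Lambda)>0$. So the measure $\omega\int S_x(d\omega)\,dx/x$ has a bounded density. As $\nu$ is absolutely continuous, **the spectrum of $L$ on $\mathcal P$ is absolutely continuous, apart from a possible eigenvalue 0.**

### Incoming and outgoing waves

**Lemma 4.** *Let $y\in\mathcal P$ be orthogonal to $\ker L$. If $\Pi\Theta_ty\to0$ both as $t\to+\infty$ and as $t\to-\infty$, then $y=0$.*

*Proof.* The spectral measure of $y$ is $w(\omega)d\omega$, so $\langle\psi,\Theta_ty\rangle\to0$. With $b_t=Q\Theta_ty$, it follows that

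$$
\int\|e^{-iL_xt}y(x)-b_t\|^2\,\nu(dx)\to0\qquad(t\to\pm\infty). \tag{14}
$$

Thus $\langle y(x),e^{-iL_xs}y(x)\rangle=\lim_t\langle b_t,b_{t+s}\rangle$ does not depend on $x$. For almost every $x$, the spectral measure of $y(x)$ is therefore $w\,d\omega$.

Write $\alpha_x(t)=\langle e,e^{-iL_xt}y(x)\rangle=\int e^{-i\omega t}\hat\alpha_x(\omega)d\omega$. Let $S_x'$ and $\sigma'$ be the densities of the absolutely continuous parts. Cyclicity of $e$ and (12) show that $\sigma'>0$ almost everywhere on $\{w>0\}$, and that

$$
x|\hat\alpha_x|^2=x\,w\,S_x'=\frac{w\,\sigma'}{T\,|\omega/x-\Lambda(\omega+i0)|^2}. \tag{15}
$$

Let $y_x(t)$ be the $\mathcal B$-component of $e^{-iL_xt}y(x)$. By (9),

$$
e^{iBt}y_x(t)-e^{-iBt}y_x(-t)=-i\sqrt{x/T}\int_{-t}^t\alpha_x(s)e^{iBs}\eta\,ds .
$$

Average over $t>0$ with weight $\varepsilon e^{-\varepsilon t}$. The right side becomes $-2\pi i\sqrt{x/T}\,(K_\varepsilon*\hat\alpha_x)(B)\eta$, where $K_\varepsilon$ is the Poisson kernel. By (14), the left side differs from an $x$-independent vector by $o(1)$ in $L^2(\nu)$ as $\varepsilon\to0$.

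Since $K_\varepsilon*\hat\alpha_x\to\hat\alpha_x$ almost everywhere, Fatou's lemma shows that $\sqrt x\,\hat\alpha_x$ is independent of $x$ on $\{\sigma'>0\}$. But for $\omega\ne0$ the denominator in (15) is a nonconstant quadratic in $1/x$. It cannot take the same value at three distinct points. Hence $w=0$. ∎

**Lemma 5.** *For $\nu$-almost every $x$, the measure $S_x$ has no atom at any $\omega\ne0$.*

*Proof.* Suppose that it has one for all $x$ in a set $J$ with $\nu(J)>0$. Choose measurably an atom $\omega(x)\ne0$ and a unit eigenvector $u_x$. Define $a\in\mathcal P$ by

$$
a(x)=1_J(x)\,\langle u_x,\psi(x)\rangle\,u_x .
$$

Then $\langle a,\psi\rangle=\|a\|^2>0$.

The spectral measure of $a$ is absolutely continuous, so the image of $\nu|_J$ under $\omega(\cdot)$ is too. Both $Q\Theta_ta$ and $\langle\psi,\Theta_ta\rangle$ are integrals over $x$ of integrable functions times $e^{-i\omega(x)t}$. By the Riemann–Lebesgue lemma,

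$$
\Theta_ta-\Pi\Theta_ta\to0\qquad(t\to\pm\infty).
$$

The space $\mathcal G$ is Gaussian and $\Theta_t$ preserves laws. Hence $(\Theta_ta)_t$ is a circular Gaussian process, and its covariance tends to zero.

Let $Y=\phi(a)$, with $\phi$ Lipschitz, be orthogonal to $1$ and to $a$. Then $\langle Y,\Theta_tY\rangle\to0$, so $Y\perp\ker L$. With $g_t=\Pi\Theta_ta$, we have $\Theta_tY-\phi(g_t)\to0$. The projection $\Pi\phi(g_t)$ is a multiple of $g_t$, and its coefficient tends to $\langle a,Y\rangle/\|a\|^2=0$.

Thus $\Pi\Theta_tY\to0$ in both time directions. Lemma 4, applied to the projection of $Y$ on $\mathcal P$, gives $Y\perp\mathcal P$. By density of such $Y$,

$$
E[v\,|\,a]=\frac{\langle a,v\rangle}{\|a\|^2}\,a\qquad\text{for all centred }v\in\mathcal P . \tag{16}
$$

*Kerr case.* Equation (16) gives $E[\psi|a]=a$. By Jensen's inequality, $Ee^{s|\psi|^2}\ge Ee^{s|a|^2}$. The right side is infinite for large $s$. The left side is finite for all $s$, because $p_r$ has a quartic tail. This is a contradiction.

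*Saturable case.* Put $d=\beta-h(r)$. The variable $\chi=d\psi-\eta=\beta\psi/(1+|\psi|^2)$ is bounded, so (16) forces $\langle a,\chi\rangle=0$. The same holds for every subset of $J$. Hence $\langle u_x,d\psi(x)-\eta\rangle=0$ almost everywhere on $J$.

Since $L_x\psi(x)=x\psi(x)+\eta$, we obtain $\omega(x)=x+d$. Thus $\Lambda$ has the boundary value $\omega/(\omega-d)$ on a set of positive measure. The Luzin–Privalov uniqueness theorem gives $\Lambda(z)=z/(z-d)$. This means that $B\eta=d\eta$ and $\|\eta\|^2=Td$.

By (11), $L\eta=dL\psi$, so $L\chi=0$. The Jacobian of $\psi\mapsto\chi$ is invertible off the circle $|\psi|=1$, and the chain rule gives $L\psi=0$. This contradicts $\langle\psi,L\psi\rangle=T$. ∎

### Proof of Theorem 1

By Section 5, the empirical law over modes of $e^{i\mu t}C_m(t)$, at any finite set of times, has a limit. Given $x$, it is that of a stationary circular Gaussian process with spectral measure $(T/x)S_x$. Lemma 1(a) and stationarity give convergence of the moments of order up to four and of their time integrals.

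By Lemma 5 and (13), this process is the sum of two independent parts:

- a constant Gaussian amplitude of variance $T\delta/(x(x+\delta))$;
- a Gaussian process with continuous spectral measure and variance $T/(x+\delta)$.

The combination $\rho^\tau-|\zeta^\tau|^2$ does not depend on the constant. By Wick's formula and Wiener's theorem, it tends in $L^2$ to $T/(x+\delta)$. This proves (4).

In the same way, the variance of $\rho^\tau/\rho_*$ tends to $\delta^2/(x+\delta)^2$. At finite $N$, the variable $\rho_m$ is the conditional expectation of $\rho_m^\tau$ given the invariant sets. Hence

$$
\mathbb E|\rho_m-\rho_*(\epsilon_m)|^2\le\mathbb E|\rho_m^\tau-\rho_*(\epsilon_m)|^2
$$

for every $\tau$. Letting $N\to\infty$ and then $\tau\to\infty$ proves (5). ∎

## 7. Results for the saturable lattice

We now prove Theorem 2. The real Jacobian $\eta'$ has eigenvalues $V'-h$ and $V'+2IV''-h$. Its norm is at most $\ell=9\beta/8$, so the hypothesis gives

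$$
\ell G_*\le\tfrac18,\qquad \ell/x_-\le\tfrac18 .
$$

*Step 1: response functions.* For ${\rm Im}\,z>0$ define

$$
m(z)=q\big((z-W)^{-1}\xi\big),\qquad F(z)=\frac1{z-zm(z)-T/r}.
$$

The denominator does not vanish, since $1-m-T/(rz)$ has positive imaginary part. Equation (10) and the identity $\xi=L\psi-(T/r)\psi-\eta$ give

$$
(z-L)^{-1}\big(\psi-F(z)\eta\big)=F(z)\big[(z-W)^{-1}\xi+(1-m)\psi\big]. \tag{17}
$$

Put

$$
G=T^{-1}\langle L\psi,(z-L)^{-1}\psi\rangle,\qquad \theta=T^{-1}\langle L\psi,(z-L)^{-1}\eta\rangle .
$$

Pairing (17) with $L\psi$ gives $G=F(1+\theta)$. By (12), $G=\int(z/\Lambda-x)^{-1}\nu(dx)$, so $|G|\le G_*$.

*Step 2: a bound on $F$.* Let $\gamma_y=\sup_{{\rm Im}z\ge y}|F|$. Since $\xi\in{\rm Dom}\,W$, the function $zm(z)$ is bounded on each such half-plane. So $\gamma_y$ is finite and continuous for $y>0$, and it tends to zero as $y\to\infty$.

Put $\xi_0(t)=e^{-iWt}\xi$ and $\Gamma(t)=q(\xi_0(t))$. By (10), $\partial_s\Theta_s\xi_0(t-s)=\Gamma(t-s)\dot\psi(s)$. Hence

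$$
i\dot\psi=\frac Tr\psi+\eta(\psi)+\xi_0(t)+\int_0^t\Gamma(t-s)\dot\psi(s)\,ds . \tag{18}
$$

Add a force $f(t)$ and linearize. The Laplace transform $\tilde u=\int_0^\infty e^{izt}u\,dt$ of the variation satisfies $\tilde u=F(\widetilde{\eta'u}+\tilde f)$. If $\ell\gamma_y<1$, then pathwise in $L^2(e^{-2yt}dt)$,

$$
\|\eta'u\|\le\frac{\ell\gamma_y}{1-\ell\gamma_y}\|f\| . \tag{19}
$$

By stationarity, $f\mapsto E[\eta'u]$ is a convolution. Its kernel is the mean response to an impulse. In (18), the impulse $f=i\alpha\delta_0$ is equivalent to the shifts

$$
\psi(0)\to\psi(0)+\alpha,\qquad g\to g+\alpha q(g)\quad(g\in\mathcal G).
$$

Integration by parts in $p_r$ gives $h-\lambda=T/r$, so $(V'-\lambda)\psi+\xi=L\psi$. Integrating by parts in $\psi(0)$ and in the Gaussian variables, we find

$$
E[\partial_\alpha\eta(\psi(t))]=T^{-1}\langle L\psi,\Theta_t\eta\rangle .
$$

The complex-linear part of the convolution therefore has multiplier $\theta(z)$. By (19), $|\theta|\le\ell\gamma_y/(1-\ell\gamma_y)$ for ${\rm Im}\,z\ge y$.

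If $\gamma_y\le2G_*$, then $|\theta|\le1/3$, and $F=G/(1+\theta)$ gives $\gamma_y\le\frac32G_*$. By continuity this holds for all $y>0$. Thus $\gamma=\sup|F|$ satisfies $\ell\gamma\le1/4$.

*Step 3: the incoming field.* The function $F$ has nontangential limits almost everywhere. It also has one at 0, because $zm(z)$ tends to a nonnegative number there. Define $F(L)$ by these limits, with value zero where none exists, and put

$$
v=\psi-F(L)\eta .
$$

By (17), $Q(z-L)^{-1}v=Q(z-L)^{-1}(F(z)-F(L))\eta$. Let $\sigma_L$ be the spectral measure of $\eta$ for $L$. Plancherel's theorem gives

$$
2\varepsilon\int_0^\infty e^{-2\varepsilon t}\|Q\Theta_tv\|^2dt\le\iint\frac{|F(\omega+\varepsilon(s+i))-F(\omega)|^2}{\pi(1+s^2)}\,ds\,\sigma_L(d\omega).
$$

The right side tends to zero with $\varepsilon$, since $\sigma_L$ is absolutely continuous apart from an atom at 0.

Let $P_0$ be the projection on $\ker L$, and put $v'=v-P_0v$. The mean ergodic theorem gives $QP_0v=0$. Also $\langle\psi,\Theta_tv'\rangle\to0$. So $(1-\Pi)\Theta_tv'$ tends to zero in time average. As in Lemma 5, $(\Theta_tv')_t$ is a Gaussian process. Its spectrum is absolutely continuous, so it is ergodic.

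*Step 4: absence of a coherent component.* Let $\mathcal V'$ be the space of odd square-integrable functions of this process. By ergodicity, $P_0\mathcal V'=0$. The map $y\mapsto v'+F(L)\eta(y)$ preserves $\mathcal V'$ and contracts by a factor $1/4$. Let $\psi'$ be its fixed point.

Since $\psi=v+F(L)\eta(\psi)$, we have $\|\psi-\psi'\|\le\frac43\|P_0v\|$. As $P_0\eta(\psi')=0$, it follows that

$$
\|P_0\eta\|\le\tfrac43\,\ell\,\|P_0v\| .
$$

On the other hand, $P_0L\psi=0$ gives $AP_0\psi=-P_0\eta$. Hence

$$
\|P_0v\|\le(x_-^{-1}+\gamma)\|P_0\eta\| .
$$

The two inequalities yield $\|P_0\eta\|\le\frac43(\frac18+\frac14)\|P_0\eta\|=\frac12\|P_0\eta\|$. So $P_0\eta=0$ and $P_0\psi=0$, and (13) gives $\delta=0$. The last assertion of the theorem follows from (5) and Markov's inequality. ∎

## 8. Discussion

In lattices with random eigenvectors, a fixed nonlinearity of any strength leaves almost every mode without an undamped oscillation, except possibly at the frequency $\mu$. The incoherent occupation of a mode is exactly of Rayleigh–Jeans form, and the quantum Gibbs distribution does not occur. For these ensembles, this proves the law observed numerically in [6]: exactly for the saturable lattice of Theorem 2, and up to $O(\beta^2)$ for the Kerr lattice. Complex conjugation gives the same results for $\beta<0$, $T<0$ and $\mu>\epsilon_+$.

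The scope of the theorems is limited in three ways.

1. We expect $\delta=0$ in the Kerr lattice as well, but have only bounded it. Section 7 needs a Lipschitz nonlinearity.
2. The initial states are typical for (2). Individual modes start far from their mean occupations, but the whole lattice starts in equilibrium. The single-mode excitations of [5,6] are not covered, and no relaxation rate is obtained.
3. The eigenvectors are Haar distributed and the nonlinearity per site is fixed. The short-range lattices of [5], and the finite-size chaos border of [6], need other methods.

Natural settings in which to test the renormalized chemical potential (3) are multimode fibers with strong random mode coupling and photorefractive lattices [20], where the nonlinearity is saturable.
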